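# A lifting of the complex Monge–Ampère operator in Cegrell's classes and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first prove a Xing type inequality with optimal constant. We then lift the Monge–Ampère measures of Cegrell's class $\mathcal E$ to an enlargement of the domain, on which the locality theorem of Khue and Hiep also governs the mass at common poles. The lifted measures satisfy a comparison principle with no exceptional set and no hypothesis on singularities. The lifted operator is injective on the whole class $\mathcal F$, and we determine its range.

2020 Mathematics Subject Classification: Primary 32W20, Secondary 32U15, 32U25.

Key words and phrases: complex Monge–Ampère operator, comparison principle, pluripolar set, Lelong number.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain, and let $\mathcal F\subset\mathcal E$ be Cegrell's classes of plurisubharmonic (psh) functions on $\Omega$. Khue and Hiep proved in Theorem 4.1 of [KH] that $dd^c\max(u,v)\wedge T=dd^cu\wedge T$ on $\{u>v\}$. From this they derived comparison principles of Xing type [Xi] in $\mathcal F$ and $\mathcal E$ (Theorems 4.7 and 4.9 there). Their identity gives no information on $\{u=v=-\infty\}$, and the mass of this set enters their inequalities as an error term.

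The identity was later extended to functions that agree on a plurifinely open set [HH], [EK]. The inequality was extended in [ACCH] and strengthened by Do and Pham [DP1], [DP2]. These versions retain a term on the common poles, as well as the factor $1/n!$ that already occurs in [Bl]. In the presence of pluripolar mass, the uniqueness theorems of [ACCH], [ACLR], [DP1] and [DP2] all assume a relation between the singularities of $u$ and $v$. Some further information is unavoidable, since $(dd^cu)^n=\delta_0$ has many solutions for $n\ge2$.

We identify this information exactly. It is a measure $M(u)$, on a space $\widehat\Omega$ lying over $\Omega$, whose image in $\Omega$ is $(dd^cu)^n$. Our main results are Theorems 4.1, 4.3 and 4.4.

Section 2 lists the known results that we use. In Proposition 3.1 we replace $1/n!$ by the optimal constant $1$ when the weights $w_2,\dots,w_n$ coincide, and by $(n-1)!/(n-1)^{n-1}$ in general. Proposition 3.3 estimates the pluripolar mass of envelopes. In Theorem 4.1 we construct $M$, extend the identity of Khue and Hiep to $\widehat\Omega$, and compute $dd^c\max(u,v)\wedge T$ on the common poles. Theorem 4.3 is the resulting comparison principle. Theorem 4.4 shows that $M$ is a bijection from $\mathcal F$ onto an explicit set of finite measures. This extends to all of $\mathcal F$ Cegrell's solution [Ce1] of the Dirichlet problem for measures vanishing on pluripolar sets. We end with an application to the Hölder inequality for pluripolar masses.

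The construction starts from Demailly's Lelong–Jensen formula [De]. Its closest predecessor is the representation in [BFJ1] of generalized Lelong numbers with tame weights as averages of valuations. Divisorial valuations cannot detect all pluripolar mass, as the example of Li and Xia [LX] shows. We therefore use functionals on psh functions of the kind studied by Rashkovskii [Ra]. The existence proof follows the variational scheme of [BBGZ] and [BFJ2]. Its analogue in convex geometry is the logarithmic Minkowski problem for coconvex sets [Sc], [YYZ].

## 2. Preliminaries

We write $\mathcal P$ for the cone of psh functions $u\le0$ on $\Omega$, $u\not\equiv-\infty$. For $u\in\mathcal P$ put
$$\mathcal P_u=\{v\in\mathcal P: v\ge Cu\text{ for some }C>0\}.$$
We normalize $d^c$ so that $(dd^c\log|z|)^n=\delta_0$. The total mass of a measure $\mu$ is $|\mu|$.

**2.1.** The following facts are in [Ce1], [Ce2]. The class $\mathcal F$ consists of the decreasing limits of bounded psh functions with zero boundary values and uniformly bounded total Monge–Ampère masses. The class $\mathcal E$ consists of the functions in $\mathcal P$ that agree locally with functions in $\mathcal F$. Both are convex cones, and both contain $\mathcal P_u$ whenever they contain $u$.

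Mixed Monge–Ampère measures are local, symmetric, multilinear and continuous along decreasing sequences in $\mathcal E$. They are finite on $\mathcal F$. On $\mathcal F$ the mass $e_0(u)=\int(dd^cu)^n$ decreases as $u$ increases, and $e_0^{1/n}$ is subadditive. A decreasing sequence in $\mathcal F$ with $e_0$ bounded has its limit in $\mathcal F$. By integration by parts,
$$E(u_0,\dots,u_n)=\int(-u_0)\,dd^cu_1\wedge\dots\wedge dd^cu_n$$
is symmetric on $\mathcal F$. Hence it decreases as any argument increases, and it is finite if one argument is bounded.

Every pluripolar set lies in $\{w=-\infty\}$ for some $w\in\mathcal F$. Every finite measure vanishing on pluripolar sets equals $(dd^c\varphi)^n$ for some $\varphi\in\mathcal F$.

**2.2.** For $u_1,\dots,u_n\in\mathcal E$, Theorem 4.5 in [KH] gives
$$dd^cu_1\wedge\dots\wedge dd^cu_n=r(u_1,\dots,u_n)+s(u_1,\dots,u_n),$$
where $r$ vanishes on pluripolar sets and $s$ is carried by $\{u_1=\dots=u_n=-\infty\}$. We put $m=|s|$. The symbol $u^{[k]}$ means $u$ repeated $k$ times, and we abbreviate $r(u)=r(u^{[n]})$, and similarly for the other operators. A letter $T$ or $R$ denotes both a list of functions and the wedge product of their $dd^c$.

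By Lemmas 4.1 and 4.4 in [ACCH],
$$s(v,T)\le s(u,T)\quad\text{if }u\le v,\tag{1}$$
$$s(u_1,\dots,u_n)(A)\le\prod_j s(u_j)(A)^{1/n}\quad\text{for Borel sets }A.\tag{2}$$
In particular, $m$ is convex on $\mathcal F$, and
$$m(w,u^{[n-1]})\le\tfrac1n m(w)+\tfrac{n-1}n m(u).\tag{3}$$
If $u_j\nearrow u$ almost everywhere in $\mathcal F$, then $s(u_j)\to s(u)$ weakly (Corollary 2.6 in [ACLR]). Since $s(u_j)\le s(u_1)$, also $m(u_j)\to m(u)$.

We shall use the subsolution theorem (Theorem 4.14 in [ACCH]): if $0\le\mu\le(dd^cw)^n$ with $w\in\mathcal E$, then $\mu=(dd^cu)^n$ for some $u\in\mathcal E$ with $u\ge w$.

**2.3.** Let $\varphi,\psi\in\mathcal P$. If $u_j,v_j\in\mathcal E$ agree on $\{\varphi>\psi\}$ for $j=1,\dots,n$, then their mixed measures agree on that set ([KH], [HH], [EK]). It follows that, for $u,v$ and $T$ in $\mathcal E$,
$$r(\max(u,v)^{[k]},T)\ge1_{\{u\ge v\}}r(u^{[k]},T)+1_{\{u<v\}}r(v^{[k]},T).\tag{4}$$
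Indeed, equality holds on $\{u<v\}$. Moreover $(dd^c\max(u+\varepsilon,v))^k\wedge T$ dominates the first term on the right, and we let $\varepsilon\searrow0$.

**2.4.** For $v\in\mathcal E$ and an open set $U\subset\Omega$, put $v_U=\sup\{q\in\mathcal P:q\le v\text{ on }U\}$. Then $v_U\ge v$, with equality on $U$, and $(dd^cv_U)^n=0$ off $\overline U$. If $U\Subset\Omega$, then $v_U\in\mathcal F$ (Section 4 of [ACCH]). By (1) and (2),
$$m(v_U,T)\le s(v,T)(\overline U\cap\Omega).\tag{5}$$

For $\varphi\le\psi$ in $\mathcal F$, let $p=P(\varphi-\psi)$ be the largest psh function with $p+\psi\le\varphi$. Then $\varphi\le p\le0$. Theorem 2.7 and Corollary 2.10 in [ACLR] give
$$r(p)\le1_{\{p+\psi=\varphi\}}\,r(\varphi).\tag{6}$$

**2.5.** Let $(K_j)$ be an exhaustion of $\Omega$ by compact sets. Cegrell's class $\mathcal N\supset\mathcal F$ consists of those $\varphi\in\mathcal E$ for which $\varphi_{\Omega\setminus K_j}\nearrow0$ outside a pluripolar set.

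We say that *$u\ge v$ on $\partial\Omega$* if there is $\varphi\in\mathcal N$ such that, for each $\varepsilon>0$, we have $u\ge v+\varphi-\varepsilon$ outside a compact set. This holds if $u\in\mathcal F$, or if $\liminf_{z\to\partial\Omega}(u-v)\ge0$. It also holds if $u\in\mathcal N(H)$ and $v\le H$, in the notation of [ACCH]. The functions
$$v_j=v+\varphi_{\Omega\setminus K_j}-1/j\tag{7}$$
then increase to $v$ outside a pluripolar set, and $\{u<v_j\}\Subset\Omega$.

## 3. Some integral inequalities

We begin with a sharp form of Xing's inequality.

**3.1. Proposition.** *Let $u,v\in\mathcal E$ with $u\ge v$ on $\partial\Omega$. Let $1\le k\le n$, and let $T$ be a list of $n-k$ functions in $\mathcal E$. For bounded $\rho,w\in\mathcal P$ with $w<0$, put*
$$I(u,v)=\int_{\{u<v\}}\frac{(v-u)^k}{(-w)^{k-1}}\,dd^c\rho\wedge(dd^cw)^{k-1}\wedge T.$$
*Then*
$$\begin{aligned}I(u,v)+\int_{\{u<v\}}(-\rho)\,r(v^{[k]},T)\le{}&\int_{\{u<v\}}(-\rho)\,r(u^{[k]},T)\\&+\int_\Omega(-\rho)\big[s(u^{[k]},T)-s(\max(u,v)^{[k]},T)\big].\end{aligned}$$

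The main step is the following lemma. Inequality (8) in its proof is a version of Picone's inequality. Related estimates arise in the Monge–Ampère eigenvalue problem, see [LZ].

**3.2. Lemma.** *If in addition $u\le v$ and all the functions belong to $\mathcal F$, then*
$$I(u,v)\le E(\rho,u^{[k]},T)-E(\rho,v^{[k]},T).$$

*Proof.* Suppose first that $u,v$ are bounded. Put $h=v-u$ and $f=h/(-w)$, and let $R$ be a list of $n-1$ functions in $\mathcal F$. For $\lambda>0$ put $A=\{f>\lambda\}=\{u<v+\lambda w\}$ and $\psi=\max(u,v+\lambda w)$. Integration by parts and (4) give
$$\begin{aligned}\int_A(h+\lambda w)\,dd^cw\wedge R&=\int(\psi-u)\,dd^cw\wedge R=\int(-w)\,dd^c(u-\psi)\wedge R\\&\le\int_A(-w)(dd^cu-\lambda\,dd^cw)\wedge R.\end{aligned}$$
The terms containing the factor $\lambda$ cancel, so
$$\int_{\{f>\lambda\}}h\,dd^cw\wedge R\le\int_{\{f>\lambda\}}(-w)\,dd^cu\wedge R.$$
Integrating against $j\lambda^{j-1}d\lambda$, where $j\ge1$, we obtain
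$$\int f^jh\,dd^cw\wedge R\le\int f^{j-1}h\,dd^cu\wedge R.\tag{8}$$
We apply (8) successively for $j=k-1,\dots,1$. This gives
$$I(u,v)\le\int h\,dd^c\rho\wedge(dd^cu)^{k-1}\wedge T=E(\rho,u^{[k]},T)-E(\rho,v,u^{[k-1]},T).$$
The last energy is at least $E(\rho,v^{[k]},T)$, which settles the bounded case.

In general, apply this to $\max(u,-t)$ and $\max(v,-t)$, and let $t\to\infty$. The energies converge: the upper bound comes from monotonicity, and the lower bound from weak convergence and the lower semicontinuity of $-\rho$. The measure in $I$ vanishes on pluripolar sets, so Fatou's lemma applies on the left. ∎

*Proof of Proposition 3.1.* Suppose first that $u\le v$, with equality outside a compact set $K$. Choose an open set $U$ with $K\subset U\Subset\Omega$. Replace $u,\rho,w$ and the entries of $T$ by their envelopes $(\cdot)_U\in\mathcal F$. Replace $v$ by the psh function equal to $v$ on $U$ and to $u_U$ off $K$; it majorizes $u_U$, so it is in $\mathcal F$. Nothing has changed near $K$, and Lemma 3.2 gives
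$$I(u,v)\le\int(-\rho)\big[(dd^cu)^k-(dd^cv)^k\big]\wedge T.$$

In general, apply this to $u$ and $\psi_j=\max(u,v_j)$, with $v_j$ as in (7). By (4) and multilinearity,
$$r(u^{[k]},T)-r(\psi_j^{[k]},T)\le1_{\{u<v_j\}}\big[r(u^{[k]},T)-r(v^{[k]},T)\big].$$
By (1), $s(\psi_j^{[k]},T)\ge s(\max(u,v)^{[k]},T)$. We obtain the required inequality with $I(u,v_j)$ in place of $I(u,v)$ and $\{u<v_j\}$ in place of $\{u<v\}$. Monotone convergence finishes the proof. ∎

*Remark.* On the unit ball, take $v=0$ and all the other functions equal to $\max(\log|z|,-1)$. Both sides equal $1$, so the coefficient of $I$ is optimal for every $k$.

Let $k\ge2$, and let $w_2,\dots,w_k$ be psh with values in $[-1,0]$, not all zero. Taking their mean as $w$, we get
$$I(u,v)\ge c_k\int_{\{u<v\}}(v-u)^k\,dd^c\rho\wedge dd^cw_2\wedge\dots\wedge dd^cw_k\wedge T,\qquad c_k=\frac{(k-1)!}{(k-1)^{k-1}}.\tag{9}$$
Here $c_k\ge e^{1-k}$ and $c_k>1/k!$. Theorem 1.3 in [DP1] is the resulting inequality for $k=n$, with $1/n!$ in place of $c_n$. For distinct weights and $k\ge3$ we do not know the best constant.

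As an application we estimate the pluripolar mass of an envelope. The case $m(\varphi)=m(\psi)$ of a), and the functions $q_t$ below, come from Lemma 3.3 in [ACLR]. Part b) plays the role of the orthogonality relation in [BFJ2].

**3.3. Proposition.** *Let $\varphi\le\psi$ belong to $\mathcal F$, and let $p=P(\varphi-\psi)$.*

a) $m(p)\le m(\varphi)-m(\psi)$.

b) *If $\psi\in\mathcal P_p$, then $m(p)\le m(\varphi,p^{[n-1]})-m(\psi,p^{[n-1]})$.*

*Proof.* We may assume $\varphi\ne\psi$. For $t>0$ put
$$p_t=\max(p,-t),\qquad q_t=P(\max(\varphi,\psi-t)-\psi),\qquad\tau_t=1_{\{\varphi\le\psi-t\}}(dd^cq_t)^n.$$
Then $p_t\le q_t<0$ and $q_t\searrow p$. By (6) and 2.3, we have $q_t=-t$ almost everywhere for $\tau_t$, and $(dd^cq_t)^n\le r(\varphi)+\tau_t$. Hence, for $\chi\in C_c(\Omega)$ with $0\le\chi\le1$,
$$\int\chi\,s(p)\le\int\chi\,r(\varphi)+\liminf_{t\to\infty}|\tau_t|.$$
Let $\chi$ decrease to the characteristic function of a compact subset of $\{p=-\infty\}$. By inner regularity,
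$$m(p)\le\liminf_{t\to\infty}|\tau_t|.\tag{10}$$

a) Proposition 3.1, with $k=n$ and $\rho=w=q_t/t$, gives
$$|\tau_t|\le t^{-n}\int(\psi-\varphi)^n(dd^cq_t)^n\le\int\min(1,-\varphi/t)\,r(\varphi)+m(\varphi)-m(\psi).$$
The last integral tends to $0$, and we conclude by (10).

b) Let $\psi\ge Cp$, and put $\psi_t=\max(\psi,-Ct)$, so that $\psi_t\ge Cp_t$. For $\eta\in\mathcal F$, dominated convergence gives
$$t^{-1}E(p_t,\eta,p^{[n-1]})\to s(\eta,p^{[n-1]})(\{p=-\infty\})\le m(\eta,p^{[n-1]}),$$
with equality for $\eta=p$ and for $\eta=\psi$.

A mixed measure containing $dd^cp_t$ is carried by $\{p\ge-t\}$, where $p=p_t$ and $\psi=\psi_t$. So if one argument of $E$ is $p_t$, we may replace $p$ by $p_t$, and $\psi$ by $\psi_t$, in the other arguments. Thus
$$E(p_t^{[n+1]})=t\,m(p)+o(t),\qquad E(\psi_t,p_t^{[n]})=t\,m(\psi,p^{[n-1]})+o(t).$$
Also $E(q_t^{[n+1]})\ge t|\tau_t|\ge t\,m(p)-o(t)$. By monotonicity, every energy whose arguments are all $p_t$ or $q_t$ equals $t\,m(p)+o(t)$.

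Let $R$ be a list of $n-1$ such arguments. The bilinear form $B(a,b)=E(a,b,R)$ is positive semidefinite on differences of bounded functions in $\mathcal F$. Indeed,
$$B(a-b,a-b)=\int_0^\infty\Big[\int_{\{a<b-\lambda\}}dd^c(a-b)\wedge R+\int_{\{b<a-\lambda\}}dd^c(b-a)\wedge R\Big]d\lambda,$$
and this is nonnegative by Proposition 3.1 with $k=1$ and $\rho=-1$.

We have $B(p_t-q_t,p_t-q_t)=o(t)$ and $B(\psi_t,\psi_t)\le C^2E(p_t^{[n+1]})=O(t)$. The Cauchy–Schwarz inequality gives $B(\psi_t,p_t-q_t)=o(t)$. Changing one argument at a time, we find
$$E(\psi,q_t^{[n]})\ge E(\psi_t,q_t^{[n]})=t\,m(\psi,p^{[n-1]})+o(t).$$
On the other hand,
$$E(\varphi,q_t^{[n]})\le E(p_t,\varphi,p^{[n-1]})\le t\,m(\varphi,p^{[n-1]})+o(t).$$
Since $t|\tau_t|\le\int(\psi-\varphi)(dd^cq_t)^n=E(\varphi,q_t^{[n]})-E(\psi,q_t^{[n]})$, the result follows from (10). ∎

## 4. The lifted operator and applications

A *character at $z\in\Omega$* is a nonzero map $\xi:\mathcal P\to[-\infty,0]$ such that
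$$\xi(au+bv)=a\xi(u)+b\xi(v)\quad(a,b>0),\qquad\xi(\max(u,v))=\max(\xi(u),\xi(v)),\tag{11}$$
$\xi(-1)=0$, and $\xi(u)$ depends only on the germ of $u$ at $z$. Minus the Lelong number at $z$ is an example.

Let $\Omega_\infty$ be the set of these pairs $(z,\xi)$, with $\xi$ taken up to a positive factor. Put $\widehat\Omega=\Omega\sqcup\Omega_\infty$, and let $\pi:\widehat\Omega\to\Omega$ be the projection. For $u,v\in\mathcal P$ set
$$[u<v]=\{z\in\Omega:u(z)<v(z)\}\cup\{(z,\xi)\in\Omega_\infty:\xi(u)<\xi(v)\}.$$
The sets $[u\ge v]$, $[u=v]$ and $[u=-\infty]$ are defined in the same way. We give $\widehat\Omega$ the $\sigma$-algebra generated by the subset $\Omega$, the map $\pi$ and the sets $[u<v]$. On the measurable set
$$Z_u=\{(z,\xi)\in\Omega_\infty:-\infty<\xi(u)<0\}$$
we have the measurable functions $v/u=\xi(v)/\xi(u)$, with values in $[0,\infty]$.

**4.1. Theorem.** *Let $u\in\mathcal E$, and let $T$ be a list of $n-1$ functions in $\mathcal E$.*

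a) *There is exactly one positive measure $S(u,T)$ carried by $Z_u$ such that*
$$\pi_*\Big(\frac vu\,S(u,T)\Big)=s(v,T)\quad\text{for all }v\in\mathcal P_u.\tag{12}$$
*In particular, the measure $M(u,T)=r(u,T)+S(u,T)$ on $\widehat\Omega$ satisfies $\pi_*M(u,T)=dd^cu\wedge T$.*

b) *For every $v\in\mathcal P$,*
$$M(\max(u,v),T)|_{[u>v]}=M(u,T)|_{[u>v]}.$$
*More generally, let $\varphi,\psi\in\mathcal P$, and let $u_j,v_j\in\mathcal E$ agree on $O=\{\varphi>\psi\}$ for $j=1,\dots,n$. Then $M(u_1,\dots,u_n)=M(v_1,\dots,v_n)$ on $[\varphi>\psi]\cup\pi^{-1}(O)$.*

c) *For every $v\in\mathcal P$ we have $S(\max(u,v),T)=\min(1,v/u)\,S(u,T)$. If $v\in\mathcal E$, this measure is $\min(S(u,T),S(v,T))$.*

d) *If $v\in\mathcal E$, $1\le k\le n$, and $R$ is a list of $n-k$ functions in $\mathcal E$, then*
$$M(\max(u,v)^{[k]},R)\ge1_{[u\ge v]}M(u^{[k]},R)+1_{[u<v]}M(v^{[k]},R).$$

The restriction to $\Omega$ of the first identity in b) is Theorem 4.1 in [KH]. Part d) extends Proposition 4.3 a) there, with no assumption on the common poles. For $n=1$, part c) corresponds to the concentrated part of Kato's inequality [BP].

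We need a form of the Lelong–Jensen formula. By 2.3,
$$dd^c\max(u,-t)\wedge T=1_{\{u>-t\}}dd^cu\wedge T+\sigma_t,$$
where $\sigma_t$ is a positive measure carried by $\{u=-t\}$.

**4.2. Lemma.** *For $v\in\mathcal P_u$, the measures $(-v/t)\sigma_t$ converge weakly to $s(v,T)$ as $t\to\infty$.*

*Proof.* The assertion is local, so by 2.4 we may assume that all the functions are in $\mathcal F$. Since $\{v=-\infty\}\subset\{u=-\infty\}$,
$$\int\frac{-v}t\,dd^c\max(u,-t)\wedge T=\int\min\Big(1,\frac{-u}t\Big)dd^cv\wedge T\to m(v,T).$$
On $\{u>-t\}$ the functions $-v/t$ are uniformly bounded. So the contribution of this set to the left side tends to $0$ by dominated convergence, and the total masses converge.

Let $A$ be closed in $\Omega$, and let $U\supset A$ be open. Applying the same result to $v_U$ and using (5), we get
$$\limsup_{t\to\infty}\int_A\frac{-v}t\,\sigma_t\le m(v_U,T)\le s(v,T)(\overline U\cap\Omega).$$
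Let $U$ shrink to $A$ and apply the portmanteau theorem. ∎

*Proof of Theorem 4.1.* a) We may assume $u\ne0$. Let $K$ be the set of maps $\xi:\mathcal P\to[-\infty,0]$ satisfying (11) and $\xi(u)=-1$. It is compact in the product topology. We identify $Z_u$ with a subset of $\Omega\times K$.

The functions $\xi\mapsto\xi(v)-\xi(v')$, with $v,v'\in\mathcal P_u$, are finite and continuous on $K$. By (11) they form a vector lattice containing the constants. They separate points, because $\xi(v)=\lim_{C\to\infty}\xi(\max(v,Cu))$ for every $v\in\mathcal P$. By the Stone–Weierstrass theorem they are dense in $C(K)$. Hence every $F\in C_c(\Omega\times K)$ is a uniform limit of linear combinations of functions
$$\chi(z)\xi(v),\qquad\chi\in C_c(\Omega),\ v\in\mathcal P_u,\tag{13}$$
with the supports of the $\chi$ in a fixed compact set.

The $\sigma$-algebra of $Z_u$ is generated by $\pi$ and the functions $v/u$ with $v\in\mathcal P_u$. So measures on $Z_u$ with locally finite image in $\Omega$ are determined, and can be compared, by the integrals of these $F$. As (12) prescribes the integrals of the functions (13), uniqueness follows.

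For $z\in\{u=-t\}$ put $\iota_t(z)=(z,\ v\mapsto v(z)/t)\in\Omega\times K$. By Lemma 4.2, the $\sigma_t$ have locally bounded masses as $t\to\infty$, and $\int F\circ\iota_t\,d\sigma_t$ converges when $F$ has the form (13). It therefore converges for all $F\in C_c(\Omega\times K)$. The limit defines a Radon measure satisfying (12).

The complement of $Z_u$ is the union of the open set $\{\xi(-1)<0\}$ and of the open sets $U\times\{\xi(v)\ne\xi(v')\}$, where $U$ is open and $v=v'$ on $U$. If $F$ has compact support in one of these sets, then $F\circ\iota_t=0$ for large $t$. So the Radon measure is supported in $Z_u$. Its restriction to our $\sigma$-algebra is $S(u,T)$.

c) If $v\in\mathcal P_u$, the measure $(v/u)S(u,T)$ is carried by $Z_v$ and has the property that defines $S(v,T)$. Thus
$$S(v,T)=\frac vu\,S(u,T)\qquad(v\in\mathcal P_u).\tag{14}$$
Applied to $\max(u,v)$, this gives the first assertion. For the second, use (14) to express all three measures in terms of $S(u+v,T)$.

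b) On $\Omega$ this is 2.3. On $\Omega_\infty$ we change one argument at a time.

Suppose that $T$ is changed into a list $T'$ that agrees with it on $O$. By 2.3, the two families $\sigma_t$ agree on $O$. The set $\{\xi(\varphi)>\xi(\psi)\}$ is open in $\Omega\times K$, and its preimage under $\iota_t$ lies in $O$. So the two limits agree on this set. Moreover $s(v,T)=s(v,T')$ on $O$ for all $v\in\mathcal P_u$. The uniqueness argument in a) then shows that the limits agree on $\pi^{-1}(O)$.

Suppose next that the first argument $u$ is changed into $v$, where $u=v$ on $O$. Put $S=S(u+v,T)$. By (14) it suffices to show that $D=|\frac u{u+v}-\frac v{u+v}|$ vanishes $S$-almost everywhere on the two sets. The open set $\{\xi(\varphi)>\xi(\psi),\ \xi(u)\ne\xi(v)\}$ has empty preimage under each $\iota_t$, so it is null. Finally,
$$\pi_*(DS)=s(u,T)+s(v,T)-2s(\max(u,v),T),$$
and this vanishes on $O$ by 2.3.

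d) By (4) and b), only the set $A=Z_u\cap[u\ge v]$ has to be considered. Put $\psi=\max(u,v)$ and $\psi_\varepsilon=\max(u,(1+\varepsilon)v)$. Since $A\subset[u>(1+\varepsilon)v]$, part b) gives
$$S(u,\psi_\varepsilon^{[k-1]},R)\ge1_AS(u^{[k]},R).$$
We have $(1+\varepsilon)\psi\le\psi_\varepsilon\le\psi$. By (1) and (12), as $\varepsilon\to0$ the left side converges to $S(u,\psi^{[k-1]},R)$ on the functions (13), and hence on $C_c(\Omega\times K)$. The inequality passes to the limit. Since $\psi/u=1$ on $A$, we conclude by (14). ∎

*Example.* On the unit bidisc, the functions $u_a=\max(a\log|z_1|,a^{-1}\log|z_2|)$, $a>0$, lie in $\mathcal F$ and all satisfy $(dd^cu_a)^2=\delta_0$. Let $-\xi_a$ be Kiselman's directional Lelong number at $0$ in the direction $(1/a,a)$. Then $\xi_a$ is a character, and $s(v,u_a)=-\xi_a(v)\delta_0$, see [De]. Hence $M(u_a)$ is the unit mass at $(0,\xi_a)$, and $M$ distinguishes these solutions.

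Combining Proposition 3.1 with Theorem 4.1, we obtain the comparison principle.

**4.3. Theorem.** *Let $u,v\in\mathcal E$ with $u\ge v$ on $\partial\Omega$.*

a) *With the notation of Proposition 3.1,*
$$I(u,v)+\int_{[u<v]}(-\rho\circ\pi)\,M(v^{[k]},T)\le\int_{[u<v]}(-\rho\circ\pi)\,M(u^{[k]},T).$$

b) *We have $u\ge v$ on $\Omega$ if and only if $M(u)\le M(v)$ on $[u<v]$.*

*Proof.* Put $\psi=\max(u,v)$. Theorem 4.1 d) gives
$$\big[s(u^{[k]},T)-s(\psi^{[k]},T)\big]+\pi_*\big(1_{[u<v]}S(v^{[k]},T)\big)\le\pi_*\big(1_{[u<v]}S(u^{[k]},T)\big).\tag{15}$$
Together with Proposition 3.1, this proves a).

b) If $u\ge v$, then $[u<v]$ is empty. Conversely, suppose that $M(u)\le M(v)$ on $[u<v]$. By (15) and (1), $s(u)=s(\psi)$. With $v_j$ as in (7), it follows from (1) that $s(u)=s(\max(u,v_j))$.

On the relatively compact set $\{u<v_j\}$ we have $r(u)\le r(v)\le r(v_j)$. Apply Proposition 3.1 to $u$ and $v_j$, with $k=n$ and $\rho=w=|z|^2-C$ for a large $C$. It gives $I(u,v_j)=0$. Thus $u\ge v_j$ almost everywhere for each $j$, and so $u\ge v$. ∎

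*Remark.* The right side of a) is at most the integral of $(-\rho)(dd^cu)^k\wedge T$ over $\{u<v\}\cup\{u=v=-\infty\}$. So a) and (9) imply Theorems 4.7 and 4.9 in [KH], with a larger constant when $k\ge2$.

Theorem 1.3 in [DP2] assumes the equality $s(u)=s(\psi)$. In b) it is deduced from an inequality between measures attached to $u$ and to $v$ separately. Conversely, that equality implies $S(u)([u<v])=0$, because $\pi_*((1-\psi/u)S(u))\le s(u)-s(\psi)$ by (12) and (1).

We now solve the Dirichlet problem for $M$. Call a finite positive measure $\nu$ on $\widehat\Omega$ *admissible* if

i) $\nu([w=-\infty])=0$ for every $w\in\mathcal F$;

ii) $\nu([g=0])=0$ for some $g\in\mathcal F$.

A finite measure carried by $\Omega$ is admissible exactly when it vanishes on pluripolar sets.

**4.4. Theorem.** *The map $u\mapsto M(u)$ is a bijection from $\mathcal F$ onto the set of admissible measures, and $M(u)\le M(v)$ implies $u\ge v$. In particular, the solutions $u\in\mathcal F$ of $(dd^cu)^n=\mu$ correspond bijectively to the admissible measures $\nu$ with $\pi_*\nu=\mu$.*

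The proof requires three lemmas. The first describes $S(u)$ as the unique subgradient of $m/n$ at $u$. Note that (12) applied to $\max(w,Cu)$, followed by (1) and $C\to\infty$, gives
$$\int\frac wu\,S(u,T)\le m(w,T)\qquad(w\in\mathcal F).\tag{16}$$

**4.5. Lemma.** *Let $u\in\mathcal F$, and let $\nu$ be a finite positive measure carried by $Z_u$. Then $\nu=S(u)$ if and only if*
$$\int\Big(\frac wu-1\Big)d\nu\le\frac{m(w)-m(u)}n\quad\text{for all }w\in\mathcal F.\tag{17}$$

*Proof.* Necessity follows from (16), (3) and $|S(u)|=m(u)$.

Assume (17). Let $v\in\mathcal P$ with $v\ge Cu$, and let $0<\varepsilon<1/C$. Taking $w=u+\varepsilon v$ and letting $\varepsilon\to0$, we get $\int(v/u)\,d\nu\le m(v,u^{[n-1]})$.

Next take $w=p=P(u-\varepsilon v)$. From $p+\varepsilon v\le u$ we get $p/u-1\ge-\varepsilon v/u$ on $Z_u$. We also get $p\le(1-C\varepsilon)u$, so $v\in\mathcal P_p$. Using in turn (17), (3), Proposition 3.3 b) and (1), we obtain
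$$\begin{aligned}\varepsilon\int\frac vu\,d\nu&\ge\frac{m(u)-m(p)}n\ge m(u,p^{[n-1]})-m(p)\\&\ge\varepsilon\,m(v,p^{[n-1]})\ge\varepsilon(1-C\varepsilon)^{n-1}m(v,u^{[n-1]}).\end{aligned}$$
Hence $\int(v/u)\,d\nu=m(v,u^{[n-1]})$ for every $v\in\mathcal P_u$.

Let $U\subset\Omega$ be open. Characters at points of $U$ take the same value on $v$ and $v_U$. By (5),
$$\int_{\pi^{-1}(U)}\frac vu\,d\nu\le m(v_U,u^{[n-1]})\le s(v,u^{[n-1]})(\overline U\cap\Omega).$$
So $\pi_*((v/u)\nu)\le s(v,u^{[n-1]})$ on compact sets, and hence on all Borel sets. The total masses agree, so the two measures are equal. Theorem 4.1 a) gives $\nu=S(u)$. ∎

In the next two lemmas, $\nu$ is an admissible measure carried by $\Omega_\infty$, and $g$ is as in ii). Then $\nu$ is carried by $Z_g$. For $w\in\mathcal F$ we write $\hat w=w/g$, which is finite $\nu$-almost everywhere. The map $w\mapsto\hat w$ is additive, positively homogeneous and order reversing, and it takes maxima to minima.

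**4.6. Lemma.** a) *For $w\in\mathcal F$ and $\varepsilon>0$, there is $w'\in\mathcal F$ with $\hat w'=\hat w$, $m(w')=m(w)$ and $e_0(w')\le m(w)+\varepsilon$.*

b) *If $\varphi_j\le\psi_j$ in $\mathcal F$ and $m(\varphi_j)-m(\psi_j)\to0$, then $\hat\varphi_j-\hat\psi_j\to0$ in $\nu$-measure.*

*Proof.* a) Put $w'=P(w-\max(w,-C))$. Then $w'-C\le w\le w'$, which gives the two equalities. Either $w'=0$, or $w'<0$ everywhere. In both cases (6) gives $r(w')\le1_{\{w<-C\}}r(w)$. It remains to take $C$ large.

b) Put $p_j=P(\varphi_j-\psi_j)$. Then $0\le\hat\varphi_j-\hat\psi_j\le\hat p_j$, and $m(p_j)\to0$ by Proposition 3.3 a). By a), there are $p_j'\in\mathcal F$ with $\hat p_j'=\hat p_j$ and $e_0(p_j')\to0$.

Any subsequence has a further subsequence, which we relabel, with $e_0(p_j')\le4^{-nj}$. Then $w=\sum2^jp_j'$ belongs to $\mathcal F$, and $\hat p_j\le2^{-j}\hat w\to0$ almost everywhere. ∎

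**4.7. Lemma.** *Let $a>0$, and let $\mu$ be a finite measure on $\Omega$ vanishing on pluripolar sets. There is $u\in\mathcal F$ such that*
$$M(u)=\mu+\frac a{a+\hat u}\,\nu.$$

*Proof.* The function $L(x)=\log(1+a/x)$ is positive, decreasing and strictly convex on $(0,\infty)$. Set $L(0)=\infty$, and consider on $\mathcal F$ the functional
$$G(w)=\frac{m(w)}n+\int L(\hat w)\,d\nu.$$
We have $G\ge0$ and $G(g)<\infty$.

We first show that $G$ has a minimizer. By Lemma 4.6 a), there is a minimizing sequence $(w_j)$ with $e_0(w_j)\le m(w_j)+1/j$. Both $m(w_j)$ and $\int L(\hat w_j)\,d\nu$ are bounded. We claim that
$$\sup_j\nu\big(\hat w_j\notin[1/N,N]\big)\to0\quad\text{as }N\to\infty.\tag{18}$$
For small values this follows from $L(0+)=\infty$. For large values, suppose that $\nu(\hat w_{j_N}>N)\ge\delta>0$ for all $N$. This contradicts Lemma 4.6 b) applied to $w_{j_N}/N$ and $0$.

Since $m$ is convex,
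$$\int\Big[\frac{L(\hat w_i)+L(\hat w_j)}2-L\Big(\frac{\hat w_i+\hat w_j}2\Big)\Big]d\nu\le\frac{G(w_i)+G(w_j)}2-\inf G\to0.$$
By (18) and strict convexity, $(\hat w_j)$ is a Cauchy sequence in measure. Passing to a subsequence, we may assume that $\hat w_j\to f$ almost everywhere.

Put $v_j=(\sup_{i\ge j}w_i)^*$. By 2.2, $m(\max(w_j,\dots,w_l))\to m(v_j)$ as $l\to\infty$. Lemma 4.6 b) therefore gives $\hat v_j=\inf_{i\ge j}\hat w_i$ almost everywhere. Since $e_0(v_j)\le e_0(w_j)$, the $v_j$ decrease to some $v\in\mathcal F$. It satisfies
$$m(v)\le e_0(v)\le\liminf m(w_j),\qquad\hat v\ge\sup_j\hat v_j=f\quad\text{a.e.}$$
By Fatou's lemma, $v$ minimizes $G$. In particular $0<\hat v<\infty$ almost everywhere.

Next we compute $S(v)$. For $w\in\mathcal F$ and $0<\varepsilon\le1/2$, minimality and the convexity of $m$ give
$$\frac{m(w)-m(v)}n\ge\int\frac{L(\hat v)-L((1-\varepsilon)\hat v+\varepsilon\hat w)}\varepsilon\,d\nu.$$
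The integrand is at least $\varepsilon^{-1}\log(1-\varepsilon)\ge-2$. As $\varepsilon\to0$ it tends to $(\frac wv-1)\frac a{a+\hat v}$. Fatou's lemma and Lemma 4.5 give $S(v)=\frac a{a+\hat v}\nu$.

Finally we correct the part on $\Omega$. Choose $\varphi\in\mathcal F$ with $(dd^c\varphi)^n=\mu$. By the subsolution theorem there is $u\ge v+\varphi$, necessarily in $\mathcal F$, with $(dd^cu)^n=\mu+s(v)$. Since $m(\varphi)=0$, inequality (2) gives $m(v+\varphi)=m(v)=m(u)$.

Lemma 4.6 b), applied to the pairs $v+\varphi\le u$ and $v+\varphi\le v$, shows that $\hat u=\hat v$ almost everywhere. Hence the measure $S(v)$ also satisfies (17) for $u$. So $S(u)=S(v)$ and $r(u)=\mu$, as required. ∎

*Proof of Theorem 4.4.* For $u\in\mathcal F$, the measure $M(u)$ is finite. It satisfies i) by (16), and ii) with $g=u$. The order statement and injectivity follow from Theorem 4.3 b).

It remains to prove surjectivity. Write a given admissible measure as $\mu+\nu$, with $\mu$ carried by $\Omega$ and $\nu$ by $\Omega_\infty$. By Lemma 4.7, for each integer $j\ge1$ there is $u_j\in\mathcal F$ such that
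$$M(u_j)=\mu+\theta_j\nu,\qquad\theta_j=\frac j{j+\hat u_j}.$$
On $Z_g\cap[u_j<u_{j+1}]$ we have $\hat u_j>\hat u_{j+1}$, and so $\theta_j\le\theta_{j+1}$. Theorem 4.3 b) gives $u_j\ge u_{j+1}$. As $e_0(u_j)\le|\mu|+|\nu|$, the sequence decreases to some $u\in\mathcal F$.

By i), $\hat u$ is finite almost everywhere. Since $\hat u\ge\hat u_j>0$ almost everywhere, $\nu$ is carried by $Z_u$, and $1\ge\theta_j\ge j/(j+\hat u)\to1$. Therefore
$$(dd^cu)^n=\lim_j(dd^cu_j)^n=\mu+\pi_*\nu.$$
The measure $\pi_*\nu$ is carried by $\{u_1=-\infty\}$, because $\pi_*(\theta_1\nu)=s(u_1)$ and $\theta_1>0$ almost everywhere. Thus $r(u)=\mu$ and $m(u)=|\nu|=\lim m(u_j)$.

For $w\in\mathcal F$, Lemma 4.5 gives
$$\int\Big(\frac wu-1\Big)\theta_j\,d\nu\le\int\Big(\frac w{u_j}-1\Big)\theta_j\,d\nu\le\frac{m(w)-m(u_j)}n.$$
By Fatou's lemma, (17) holds for $u$ and $\nu$. Hence $S(u)=\nu$ and $M(u)=\mu+\nu$. ∎

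*Remark.* Theorem 4.4 does not give a criterion, stated on $\Omega$ alone, for a measure carried by a pluripolar set to have an admissible lift. We leave that question open.

The last result concerns equality in (2). It is an analogue of the equality case of the Minkowski inequality for multiplicities of ideals, due to Teissier [Te], Rees–Sharp and Katz.

**4.8. Corollary.** *Let $n\ge2$, and let $u,v\in\mathcal F\setminus\{0\}$ have Monge–Ampère measures carried by pluripolar sets. Then*
$$m(v,u^{[n-1]})^n=m(v)\,m(u)^{n-1}$$
*if and only if $v=cu$ for some $c>0$.*

*Proof.* Sufficiency is clear. For necessity, rescale so that $m(u)=m(v)=m(v,u^{[n-1]})=1$. By (16) and (3), the probability measure $S(v,u^{[n-1]})$ satisfies (17) for $v$. So it equals $S(v)$.

For all but countably many $\lambda>1$, the set $[u=\lambda v]$ is $S(v)$-null. For such $\lambda$ put $\psi_\lambda=\max(u,\lambda v)$. By Theorem 4.1 b), the measure $S(v,\psi_\lambda^{[n-1]})$ equals $S(v)$ on $[u>\lambda v]$ and $\lambda^{n-1}S(v)$ on $[u<\lambda v]$. Hence $m(v,\psi_\lambda^{[n-1]})\ge1$, and (2) gives $m(\psi_\lambda)\ge1$.

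Put $\psi=\max(u,v)$. Since $\psi_\lambda\ge\lambda\psi$, letting $\lambda\to1$ gives $m(\psi)\ge1$. By (1), $s(\psi)=s(u)=s(v)$. Apply Proposition 3.1, with $k=n$ and $\rho=w=|z|^2-C$, to the pairs $(u,v)$ and $(v,u)$. The right side vanishes in both cases, so $u=v$. ∎

## References

[ACCH] P. Åhag, U. Cegrell, R. Czyż and Pham Hoang Hiep, *Monge–Ampère measures on pluripolar sets*, J. Math. Pures Appl. **92** (2009), 613–627.

[ACLR] P. Åhag, R. Czyż, C. H. Lu and A. Rashkovskii, *Geodesic connectivity and rooftop envelopes in the Cegrell classes*, Math. Ann. (2025); numbering as in arXiv:2405.04384.

[BBGZ] R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, *A variational approach to complex Monge–Ampère equations*, Publ. Math. IHÉS **117** (2013), 179–245.

[BFJ1] S. Boucksom, C. Favre and M. Jonsson, *Valuations and plurisubharmonic singularities*, Publ. RIMS **44** (2008), 449–494.

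[BFJ2] S. Boucksom, C. Favre and M. Jonsson, *Solution to a non-Archimedean Monge–Ampère equation*, J. Amer. Math. Soc. **28** (2015), 617–667.

[Bl] Z. Błocki, *Estimates for the complex Monge–Ampère operator*, Bull. Polish Acad. Sci. Math. **41** (1993), 151–157.

[BP] H. Brezis and A. C. Ponce, *Kato's inequality when $\Delta u$ is a measure*, C. R. Math. Acad. Sci. Paris **338** (2004), 599–604.

[Ce1] U. Cegrell, *The general definition of the complex Monge–Ampère operator*, Ann. Inst. Fourier **54** (2004), 159–179.

[Ce2] U. Cegrell, *A general Dirichlet problem for the complex Monge–Ampère operator*, Ann. Polon. Math. **94** (2008), 131–147.

[De] J.-P. Demailly, *Monge–Ampère operators, Lelong numbers and intersection theory*, in Complex Analysis and Geometry, Plenum, New York, 1993, 115–193.

[DP1] Thai Duong Do and Pham Hoang Hiep, *Comparison principles for Monge–Ampère measures on pluripolar sets*, arXiv:2604.19347.

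[DP2] Thai Duong Do and Pham Hoang Hiep, *Comparison principles for local plurisubharmonic potentials on complex manifolds and applications*, arXiv:2610.05948.

[EK] M. El Kadiri, *A note on equality on plurifinely open sets of some complex Monge–Ampère measures*, arXiv:2310.10367.

[HH] Le Mau Hai and Pham Hoang Hiep, *An equality on the complex Monge–Ampère measures*, J. Math. Anal. Appl. **444** (2016), 503–511.

[KH] Nguyen Van Khue and Pham Hoang Hiep, *Some properties of the complex Monge–Ampère operator in Cegrell's classes and applications*, arXiv:0704.0359; see also Trans. Amer. Math. Soc. **361** (2009), 5539–5554.

[LX] L. Li and M. Xia, *A counterexample to the zero-mass conjecture*, arXiv:2607.26549.

[LZ] C. H. Lu and A. Zeriahi, *A new approach to the Monge–Ampère eigenvalue problem*, preprint.

[Ra] A. Rashkovskii, *Tropical analysis of plurisubharmonic singularities*, arXiv:0709.1826.

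[Sc] R. Schneider, *A Brunn–Minkowski theory for coconvex sets of finite volume*, arXiv:1706.03573.

[Te] B. Teissier, *On a Minkowski-type inequality for multiplicities II*, in C. P. Ramanujam: A Tribute, Springer, 1978, 347–361.

[Xi] Y. Xing, *Continuity of the complex Monge–Ampère operator*, Proc. Amer. Math. Soc. **124** (1996), 457–467.

[YYZ] J. Yang, D. Ye and B. Zhu, *On the $L_p$ Brunn–Minkowski theory and the $L_p$ Minkowski problem for $C$-coconvex sets*, arXiv:2204.00860.
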